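\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\defin}[1]{\emph{#1}}
\newcommand{\header}[1]{\smallskip\noindent\textbf{#1}}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\begin{document}

\title[Linear sample compression for balls]{Linear sample compression schemes for balls in graphs of bounded treewidth or cliquewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sample compression scheme replaces a labeled sample by a few of its elements and a few bits, from which all the labels can be recovered.
It is proper if the recovery produces a hyperedge of the underlying hypergraph.
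Bourneuf, Hodor, Micek, and Rambaud (2026) proved that the balls in a graph of treewidth or cliquewidth at most $t$ have a proper scheme of size $\Oh(t\log t)$, and asked whether the logarithmic factor is needed.
We give one short, elementary proof of both of their theorems.
It yields schemes of size $\Oh(t)$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that some elements of a universe are labeled $+$ or $-$ according to their membership in an unknown set from a known family.
Littlestone and Warmuth~\cite{LW86} asked how few of the labeled elements must be stored in order to recover all the labels.
The formal setting is as follows.

Let $H$ be a hypergraph on a finite vertex set $V$, with at least one hyperedge.
A set $S\subseteq V$ \defin{realizes} a pair $(X^+,X^-)$ of subsets of $V$ if it contains $X^+$ and avoids $X^-$.
The pairs realized by hyperedges are the \defin{samples} of $H$.
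A \defin{sample compression scheme} of $H$ consists of two maps.
The \defin{compressor} sends each sample $(X^+,X^-)$ to a bitstring and a pair $(Y^+,Y^-)$ with $Y^+\subseteq X^+$ and $Y^-\subseteq X^-$.
From these data alone, the \defin{reconstructor} must produce a set that realizes $(X^+,X^-)$.
The \defin{size} of the scheme is the largest value of $|Y^+\cup Y^-|$ plus the largest length of a bitstring.
The scheme is \defin{proper} if the reconstructor outputs only hyperedges.

Floyd and Warmuth~\cite{FW95} conjectured that VC-dimension $d$ guarantees a scheme of size $\Oh(d)$.
A natural test case comes from graph metrics.
For a vertex $c$ of a graph $G$ and an integer $r$, the \defin{ball} $B(c,r)$ consists of the vertices at distance at most $r$ from its \defin{center} $c$.
These sets are the hyperedges of the \defin{hypergraph of balls} in $G$.
Chalopin, Chepoi, Mc~Inerney, Ratel, and Vax\`es~\cite{CCMRV23} found proper schemes of constant size for balls in trees, cacti, and several other classes.
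Bourneuf, Hodor, Micek, and Rambaud~\cite[Theorems~1 and~2]{BHMR26} then obtained proper schemes of size $\Oh(t\log t)$ for treewidth at most $t$ and, by a second and longer argument, for cliquewidth at most $t$.
We prove both results at once, without the logarithm.

\begin{theorem}\label{thm:tw}
If $G$ has treewidth at most $t$, where $t\geq1$, then its hypergraph of balls admits a proper sample compression scheme of size $\Oh(t)$.
\end{theorem}

\begin{theorem}\label{thm:cw}
If $G$ has cliquewidth at most $t$, where $t\geq1$, then its hypergraph of balls admits a proper sample compression scheme of size $\Oh(t)$.
\end{theorem}

In both cases the size is at most $6t+\Oh(\log t)$.
It was observed in~\cite{BHMR26} that neither bound can be sublinear, and Theorems~\ref{thm:tw} and~\ref{thm:cw} answer Question~2 of that paper.
The proof applies to any subfamily of the balls, for instance those of radius at most $r$, and in the case of treewidth it allows nonnegative edge weights.
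It also recovers the exact bounds of~\cite{BHMR26} for array schemes, see Corollary~\ref{cor:array}.

\subsection{Related results}
For an arbitrary hypergraph of VC-dimension $d$, Moran and Yehudayoff~\cite{MY16} constructed a scheme of size $2^{\Oh(d)}$, and Cai et al.~\cite{Cai26} recently reduced the size to $\Oh(d^2\log^2d)$.
These schemes need not be proper.
Chernikov~\cite{Che26} showed that a proper scheme of size $2^{\Oh(d)}$ always exists.
None of these results gives the bounds of~\cite{BHMR26}, and we use none of them.

Our plan is that of~\cite{BHMR26}: three sample vertices confine the center to a region with a small boundary, and two more are stored for each way of leaving the region.
Lemma~\ref{lem:negative} is essentially taken from there.
The simplification has three sources.
First, a single distance formula serves both width parameters.
Second, the region is defined by one pair of inequalities, which replaces the lowest common ancestor closure and its case-by-case encoding.
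Third, a minimal choice makes it unnecessary to record which stored vertex serves which exit, and this removes the logarithm.
The idea behind that choice is the one underlying the primitive sets of Scarf~\cite{Sca67}, see also~\cite{BPS98}.
The trees in Lemma~\ref{lem:layout} are standard: they are used to bound maximum matching width in terms of treewidth~\cite{JST15} and module-width in terms of cliquewidth~\cite{Rao08}.

\subsection{Overview of the paper}
Section~\ref{sec:prelim} reduces both theorems to one statement, Theorem~\ref{thm:main}, whose proof is outlined in Section~\ref{sec:overview}.
Section~\ref{sec:center} locates the center, and Section~\ref{sec:scheme} builds the scheme.
Section~\ref{sec:open} contains an open problem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite graph with vertex set $V\neq\emptyset$, and $\dist$ is its distance function.
Distances between different components, and distances to the empty set, are $\infty$.
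We write $[m]=\{1,\dots,m\}$, and $\bot$ is a symbol that stands for a missing vertex.

\subsection{Portals and layouts}
A \defin{portal} is a pair $(f,g)$ of functions $V\to[0,\infty]$ such that
\begin{equation}\label{eq:portal}
\dist(u,v)\leq f(u)+g(v)\qquad\text{for all $u,v\in V$.}
\end{equation}
It is \defin{tight} for $(u,v)$ if equality holds.
The example to keep in mind is $f=g=\dist(w,\cdot)$ for a vertex $w$, which is tight whenever a shortest $u$-$v$ path visits $w$.
A \defin{portal system} for a set $A\subseteq V$ is a list of portals such that, for all $u\in A$ and $v\notin A$ at finite distance, some portal in the list is tight for $(u,v)$.
A system can always be lengthened by adding arbitrary portals.

A \defin{layout} of $G$ is a rooted tree in which every node has at most two children and the vertices of $G$ are distinct leaves; other leaves are allowed.
The \defin{cluster} $V_y$ of a node $y$ is the set of vertices of $G$ in the subtree rooted at $y$.
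The layout has \defin{width} at most $k$ if every cluster has a system of $k$ portals.
The statement that we prove is the following.

\begin{theorem}\label{thm:main}
Let $G$ have a layout of width at most $k$, and let $H$ be a hypergraph on $V$ all of whose hyperedges are balls in $G$.
Then $H$ admits a proper sample compression scheme of size at most $6k+3+3\lceil\log_2(4k+4)\rceil$.
\end{theorem}

\subsection{Width parameters}
A \defin{tree decomposition} of $G$ assigns a \defin{bag} $W_y\subseteq V$ to each node $y$ of a tree, so that each edge of $G$ lies within a bag and the bags containing any given vertex form a nonempty subtree.
The graph has \defin{treewidth} at most $t$ if this can be done with bags of size at most $t+1$.
It has \defin{cliquewidth} at most $t$ if it can be built from single vertices, carrying labels in $[t]$, by three operations: taking the disjoint union of two graphs, renaming a label, and adding all edges between two distinct label classes~\cite{CO00}.

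Theorems~\ref{thm:tw} and~\ref{thm:cw} follow from Theorem~\ref{thm:main} and the next lemma.

\begin{lemma}\label{lem:layout}
A graph of treewidth at most $t$ has a layout of width at most $t+1$.
A graph of cliquewidth at most $t$ has a layout of width at most $t$.
\end{lemma}

\begin{proof}
Root a tree decomposition with bags of size at most $t+1$.
For each vertex $v$, attach a new leaf, named $v$ and with bag $\{v\}$, to a node whose bag contains $v$.
Then replace each node with more than two children by a binary tree of nodes with the same bag.
The result is both a tree decomposition and a layout.
Let $y$ be a node, and consider a shortest path from $u\in V_y$ to $v\notin V_y$.
The nodes whose bags meet this path form a subtree, which contains the leaves $u$ and $v$, and hence $y$.
So the portals $f=g=\dist(w,\cdot)$ with $w\in W_y$ form a system for $V_y$.

For cliquewidth, take as the layout the parse tree of a construction with $t$ labels.
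Let $y$ be a node.
Let $K_i$ be the set of vertices of $V_y$ that have label $i$ at $y$, and let $Q_i$ be the set of their neighbors outside $V_y$.
The edges leaving $V_y$ are all added above $y$, where the vertices of $K_i$ continue to share a label.
Hence every vertex of $K_i$ is adjacent to every vertex of $Q_i$, and so
\[
f_i(u)=\dist(u,K_i),\qquad g_i(v)=1+\dist(Q_i,v)
\]
is a portal.
A shortest path from $u\in V_y$ to $v\notin V_y$ uses an edge from $K_i$ to $Q_i$ for some $i\in[t]$, and then $(f_i,g_i)$ is tight for $(u,v)$.
\end{proof}

\section{Overview of the proof}\label{sec:overview}

Suppose that a small set $S$ separates the center of the ball from the sample.
Beyond $S$, the ball coincides with a union of balls centered in $S$, one for each $w\in S$.
To avoid all negative vertices, it is enough to avoid the one nearest to each $w$.

For the positive vertices, shrink the balls centered in $S$ as far as possible while they still cover all of them.
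Each ball that remains nonempty now has, on its boundary, a positive vertex that lies in none of the other balls.
Store these vertices as an unordered set $P$.
The radius of a nonempty ball centered at $w$ is then simply $\dist(w,P)$.
Thus $P$ and one bit for each $w\in S$ determine the whole cover.
In the actual proof, portals take the place of the vertices of $S$.

\section{Encoding the position of the center}\label{sec:center}

Fix a layout of width at most $k$.
For $u,v\in V$, let $\delta(u,v)$ be the depth of their lowest common ancestor, the root having depth $0$.
For $a\in V$ and $b,e\in V\cup\{\bot\}$, define
\[
A(a,b,e)=\{v\in V\mid \delta(a,e)<\delta(a,v)<\delta(a,b)\},
\]
where an inequality involving $\bot$ is omitted.

\begin{lemma}\label{lem:center}
Each set $A(a,b,e)$ has a system of $2k$ portals.
Moreover, for every nonempty $X\subseteq V$ and every $c\in V$, there are $a\in X$ and $b,e\in X\cup\{\bot\}$ such that $A=A(a,b,e)$ satisfies $c\in A$ and $X\cap A\subseteq\{a\}\cap\{c\}$.
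\end{lemma}

\begin{proof}
Every set $\{v\mid\delta(a,v)\geq j\}$ is a cluster or is empty.
So $A(a,b,e)=C\setminus D$, where $C$ and $D$ each have a system of $k$ portals.
Take the portals of $C$, together with $(g,f)$ for each portal $(f,g)$ of $D$.
For $u\in C\setminus D$, the former handle all $v\notin C$ and the latter handle all $v\in D$.

For the second statement, choose $a\in X$ maximizing $\delta(a,c)$.
Choose $b,e\in X$ so that $\delta(a,b)$ is the least value above $\delta(a,c)$ and $\delta(a,e)$ is the greatest value below it, using $\bot$ when there is no such value.
Then $c\in A$, and every $x\in X\cap A$ satisfies $\delta(a,x)=\delta(a,c)$.
For such an $x$, the pairs $a,x$ and $a,c$ have the same lowest common ancestor $y$.
If $y$ is a leaf, then $x=a=c$, as required.
Otherwise, $x$ and $c$ both lie under the one child of $y$ whose subtree does not contain $a$.
This gives $\delta(x,c)>\delta(a,c)$, contrary to the choice of $a$.
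\end{proof}

\section{Bounded treewidth and cliquewidth}\label{sec:scheme}

The next two lemmas deal with the negative and the positive vertices, respectively.
In both, $A\subseteq V$ is a set with a portal system $(f_1,g_1),\dots,(f_m,g_m)$.

\begin{lemma}\label{lem:negative}
Every $X^-\subseteq V$ has a subset $N$ of size at most $m$ such that each ball centered in $A$ that avoids $N$ also avoids $X^-\setminus A$.
\end{lemma}

\begin{proof}
We may assume $X^-\neq\emptyset$.
Let $n_i$ minimize $g_i$ on $X^-$, and put $N=\{n_1,\dots,n_m\}$.
Suppose that $B(c,r)$, with $c\in A$, contains some $x\in X^-\setminus A$.
If the $i$th portal is tight for $(c,x)$, then
\[
\dist(c,n_i)\leq f_i(c)+g_i(n_i)\leq f_i(c)+g_i(x)=\dist(c,x)\leq r,
\]
so the ball meets $N$.
\end{proof}

For $P\subseteq V$ and $I\subseteq[m]$, define
\[
M(P,I)=\bigcup_{i\in I}\Big\{v\in V\ \Big|\ g_i(v)\leq\min_{p\in P}g_i(p)\Big\}.
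\]

\begin{lemma}\label{lem:positive}
Let $B=B(c,r)$ with $c\in A$, and let $U\subseteq B\setminus A$.
Then there are $P\subseteq U$ and $I\subseteq[m]$ with $|P|=|I|$ such that $U\subseteq M(P,I)\subseteq B$.
\end{lemma}

\begin{proof}
Call $L\subseteq V$ \defin{$i$-initial} if $v\in L$ and $g_i(w)\leq g_i(v)$ imply $w\in L$.
Consider the tuples $(L_1,\dots,L_m)$ in which each $L_i$ is $i$-initial and
\[
U\subseteq L_1\cup\dots\cup L_m\subseteq B.
\]
One such tuple is given by $L_i=\{v\mid f_i(c)+g_i(v)\leq r\}$: the first inclusion holds by tightness and the second by~\eqref{eq:portal}.
Choose a tuple minimizing $\sum_i|L_i|$, and let $I=\{i\mid L_i\neq\emptyset\}$.

For $i\in I$, let $s_i$ be the maximum of $g_i$ on $L_i$, so that $L_i=\{v\mid g_i(v)\leq s_i\}$.
Deleting from $L_i$ all vertices with $g_i(v)=s_i$ leaves an $i$-initial set.
By minimality, one of the deleted vertices, say $p_i$, belongs to $U$ and to no $L_j$ with $j\neq i$.
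The vertices $p_i$ are distinct; put $P=\{p_i\mid i\in I\}$.
For $i\in I$ we have $g_i(p_i)=s_i$, while $g_i(p_j)>s_i$ for $j\in I\setminus\{i\}$ because $p_j\notin L_i$.
Hence $\min_{p\in P}g_i(p)=s_i$, and $M(P,I)=L_1\cup\dots\cup L_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a layout of width at most $k$, a linear order on $V$, and a system of $2k$ portals for each set $A(a,b,e)$.

\header{Compression.}
Let $(X^+,X^-)$ be a sample, realized by a hyperedge $B=B(c,r)$, and let $X=X^+\cup X^-$.
If $X=\emptyset$, store nothing.
Otherwise, take $a,b,e$ and $A$ from Lemma~\ref{lem:center}, and let $Z=\{a,b,e\}\setminus\{\bot\}$.
Note that $c\in A$ and $X\cap A\subseteq Z$.
Take $N$ from Lemma~\ref{lem:negative}, and take $P$ and $I$ from Lemma~\ref{lem:positive} with $U=X^+\setminus Z$.
Store
\[
(Y^+,Y^-)=(Y\cap X^+,\,Y\cap X^-),\qquad\text{where } Y=Z\cup P\cup N.
\]
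The bitstring records the set $I\subseteq[2k]$ and the positions of $a,b,e$ in the ordered set $Y$, with position $0$ standing for $\bot$.
Since $|Y|\leq4k+3$, this takes $2k+3\lceil\log_2(4k+4)\rceil$ bits, and the size is as claimed.

\header{Reconstruction.}
Read off $a,b,e$ and $I$.
This determines $A$, $Z$, and $P=Y^+\setminus Z$.
Return a hyperedge that is a ball centered in $A$, contains $Y^+\cup M(P,I)$, and avoids $Y^-$.
If $Y$ is empty, the input is malformed, or no such hyperedge exists, return a fixed hyperedge.

\header{Proof of correctness.}
The output is always a hyperedge, and any hyperedge realizes the empty sample.
Let $X\neq\emptyset$.
By Lemma~\ref{lem:positive}, $B$ meets the conditions of the reconstructor, so the output $B'$ meets them too.
Then $B'$ contains $X^+\setminus Z\subseteq M(P,I)$, and it avoids $X^-\setminus A$ by Lemma~\ref{lem:negative}.
All remaining vertices of $X$ lie in $Z\subseteq Y$, where $B'$ agrees with the stored labels.
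Thus $B'$ realizes $(X^+,X^-)$.
\end{proof}

In an \defin{array scheme} of size $\ell$, the compressor outputs a sequence of $\ell$ elements of $X\cup\{\bot\}$, with no labels and no bits~\cite{BL98,BHMR26}.
The same lemmas give Theorems~6 and~7 of~\cite{BHMR26}.

\begin{corollary}\label{cor:array}
The hypergraph of balls in $G$ has a proper array scheme of size $4t+7$ if $G$ has treewidth at most $t$, and of size $4t+3$ if $G$ has cliquewidth at most $t$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:layout}, it suffices to achieve size $4k+3$ for a layout of width at most $k$.
If $X^+=\emptyset$, output only $\bot$'s, and decode this as the empty ball of radius $-1$.
Otherwise, proceed as above with $U=X^+\setminus A$.
Output $a,b,e$, then $2k$ entries holding $P$ in the positions $I$, then $2k$ entries holding $N$, with $\bot$ in all unused positions.
Now $B$ is nonempty, so $c\notin X^-$.
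By Lemma~\ref{lem:center}, $X^-\cap A=\emptyset$ and $X^+\cap A=\{a\}\cap A$.
The reconstructor returns a ball centered in $A$ that contains $(\{a\}\cap A)\cup M(P,I)$ and avoids $N$.
The ball $B$ is one such ball, and each of them realizes the sample by Lemmas~\ref{lem:negative} and~\ref{lem:positive}.
\end{proof}

\section{Open problems}\label{sec:open}

Balls in $K_t$-minor-free graphs have VC-dimension less than $t$~\cite{BT15}, so they admit proper schemes of size $2^{\Oh(t)}$ by~\cite{Che26}.
Our argument does not reach these graphs, as it needs a region around the center with few portals.
The following is a stronger form of~\cite[Question~1]{BHMR26}.

\begin{question}
Do the balls in every $K_t$-minor-free graph admit a proper sample compression scheme of size $\Oh(t)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BPS98}
D.~Bayer, I.~Peeva, and B.~Sturmfels.
Monomial resolutions.
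\emph{Math. Res. Lett.}, 5:31--46, 1998.

\bibitem{BL98}
S.~Ben-David and A.~Litman.
Combinatorial variability of Vapnik--Chervonenkis classes with applications to sample compression schemes.
\emph{Discrete Appl. Math.}, 86(1):3--25, 1998.

\bibitem{BHMR26}
R.~Bourneuf, J.~Hodor, P.~Micek, and C.~Rambaud.
Sample compression schemes for balls in structurally sparse graphs.
arXiv:2604.02949, 2026.

\bibitem{BT15}
N.~Bousquet and S.~Thomass\'e.
VC-dimension and Erd\H{o}s--P\'osa property.
\emph{Discrete Math.}, 338(12):2302--2317, 2015.

\bibitem{Cai26}
Y.~Cai, V.~Gupta, Y.~Jiang, C.~Liaw, A.~Mehta, S.~Moran, G.~Velegkas, D.~Wang, and M.~K. Warmuth.
Near-quadratic sample compression for all VC classes.
arXiv:2611.25011, 2026.

\bibitem{CCMRV23}
J.~Chalopin, V.~Chepoi, F.~Mc~Inerney, S.~Ratel, and Y.~Vax\`es.
Sample compression schemes for balls in graphs.
\emph{SIAM J. Discrete Math.}, 37(4):2585--2616, 2023.

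\bibitem{Che26}
A.~Chernikov.
Proper sample compression schemes for VC classes.
arXiv:2611.40502, 2026.

\bibitem{CO00}
B.~Courcelle and S.~Olariu.
Upper bounds to the clique width of graphs.
\emph{Discrete Appl. Math.}, 101:77--114, 2000.

\bibitem{FW95}
S.~Floyd and M.~Warmuth.
Sample compression, learnability, and the Vapnik--Chervonenkis dimension.
\emph{Mach. Learn.}, 21(3):269--304, 1995.

\bibitem{JST15}
J.~Jeong, S.~H. S{\ae}ther, and J.~A. Telle.
Maximum matching width: new characterizations and a fast algorithm for dominating set.
In \emph{Proceedings of IPEC 2015}, LIPIcs, 2015.

\bibitem{LW86}
N.~Littlestone and M.~Warmuth.
Relating data compression and learnability.
Unpublished manuscript, 1986.

\bibitem{MY16}
S.~Moran and A.~Yehudayoff.
Sample compression schemes for VC classes.
\emph{J. ACM}, 63(3):21, 2016.

\bibitem{Rao08}
M.~Rao.
Clique-width of graphs defined by one-vertex extensions.
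\emph{Discrete Math.}, 308(24):6157--6165, 2008.

\bibitem{Sca67}
H.~Scarf.
The approximation of fixed points of a continuous mapping.
\emph{SIAM J. Appl. Math.}, 15(5):1328--1343, 1967.

\end{thebibliography}

\end{document}
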